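\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{paralist}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\title[A Short Proof for the Monomial Hilbert Transform]
{A Short Proof of the Sparse Bound for Maximal \\ Monomial Oscillatory Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Krause and Lacey showed that for integers $d\geq 2$ the operator
\begin{equation*}
H_{\ast,d} f(x) = \sup_{\epsilon>0}
\Bigl\lvert \int_{|y|>\epsilon} f(x-y) \frac{e^{2\pi i y^d}}{y}\; dy \Bigr\rvert
\end{equation*}
has $(1,r)$ sparse norm $O(1/(r-1))$, for $1<r\leq 2$. We give a short proof,
with a constant independent of $d$. The oscillation enters through one
integration by parts. The supremum is controlled by the fundamental theorem of
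calculus, in place of a Carleson measure estimate and the John--Nirenberg and
Rademacher--Menshov inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying a Calder\'on--Zygmund kernel by $e^{iP(x,y)}$, with $P$ a real
polynomial, produces an oscillatory singular integral. Ricci and Stein \cite{RS}
proved that these operators are bounded on $L^p$ for $1<p<\infty$, and Chanillo
and Christ \cite{CC} proved that they are of weak type $(1,1)$. Maximal
truncations at the $L^1$ endpoint were first treated by Krause and Lacey
\cite{KL1}, for the operators
\begin{equation*}
H_{\ast,d} f(x) = \sup_{\epsilon>0}
\Bigl\lvert \int_{|y|>\epsilon} f(x-y) \frac{e^{2\pi i y^d}}{y}\; dy \Bigr\rvert .
\end{equation*}
This note gives a simpler proof of their theorem.

The theorem is a sparse bound. A family $\mathcal S$ of intervals is
\emph{sparse} if each $I\in\mathcal S$ contains a set $E_I$ with
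$|E_I|>\frac14|I|$, and these sets are pairwise disjoint. Write
\begin{equation*}
\langle f\rangle_{I,r} = \Bigl( \frac1{|I|}\int_I |f|^r \Bigr)^{1/r},
\qquad \langle f\rangle_I=\langle f\rangle_{I,1}.
\end{equation*}
For a sublinear operator $T$, the norm $\lVert T : (1,r)\rVert$ is the best
constant $C$ in
\begin{equation*}
|\langle Tf,g\rangle| \leq C \sup_{\mathcal S \text{ sparse}}\
\sum_{I\in\mathcal S} |I| \langle f\rangle_{I}\langle g\rangle_{I,r},
\end{equation*}
where $f$ and $g$ range over bounded functions of compact support. By H\"older's
inequality, this norm does not increase with $r$.

Apart from the Hardy--Littlewood maximal theorem, we quote only the following
result. It involves no oscillation, and it serves here, as in \cite{KL1}, to
remove the part of the kernel near the origin.

\begin{thm}[Lacey \cite{L}; see also \cite{HRT}]\label{t:H}
The maximal Hilbert transform
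$H_\ast f(x)=\sup_{\epsilon>0}\bigl|\int_{|y|>\epsilon} f(x-y)\,\frac{dy}{y}\bigr|$
satisfies $\lVert H_\ast : (1,1)\rVert<\infty$.
\end{thm}

For polynomial phases of convolution type, Lacey and Spencer \cite{LS} obtained
sparse bounds with $L^r$ averages, $r>1$, on both functions. The theorem to be
proved has an $L^1$ average on the first.

\begin{thm}[Krause and Lacey \cite{KL1}]\label{t:main}
For all integers $d\geq2$ and all $1<r\leq2$,
\begin{equation*}
\lVert H_{\ast,d} : (1,r)\rVert \leq \frac{C}{r-1}.
\end{equation*}
\end{thm}

The proof below gives an absolute constant $C$. The weighted corollaries in
\cite{KL1}, namely the weak type bound on $L^1(w)$ for $w\in A_1$ and the strong
bound on $L^p(w)$ for $w\in A_p$, are deduced there from this inequality alone.

\smallskip

The proof in \cite{KL1} splits $f$ into good and bad parts, and the intervals of
three shifted grids into standard and non-standard ones. A Carleson measure
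estimate and the John--Nirenberg inequality limit the overlap of the
non-standard intervals off an exceptional set. The Rademacher--Menshov
inequality is applied there, and a second recursion treats the exceptional set.
The extension to all polynomial phases and dimensions \cite{KL2} follows a
similar plan. Iosevich, Krause and Mousavi \cite{IKM} found a shorter argument
for polynomial phases on the line. It gives the weak type inequality rather than
the sparse bound, and it combines several rounds of pigeonholing with an overlap
count and the Rademacher--Menshov inequality. For rough kernels, maximal $(1,r)$
bounds have recently been obtained by Wu \cite{W} and, with polynomial phases,
by Chen and Lu \cite{CL}, using microlocal decompositions and an abstract sparse
domination principle. We make no claim to the generality of these later papers.

\smallskip

Our argument has three steps.
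\begin{inparaenum}
\item A stopping time attaches to each point $y$ a length $\ell(y)$, above which
the averages of $|f|$ and $|g|^r$ around $y$ are bounded.
\item The part of the kernel with $2^s\ell(y)<x-y\leq2^{s+1}\ell(y)$ obeys an
$L^2$ estimate with geometric decay in $s$. This comes from one correlation
bound, Lemma~\ref{l:osc}, which covers all pairs of scales and allows sharp
cutoffs.
\item For a kernel supported on a half-line, a truncation is an indefinite
integral in $y$. We differentiate its square. The resulting expression is
localized, and the $L^2$ estimate \emph{without} truncations controls it.
\end{inparaenum}
No Calder\'on--Zygmund decomposition of $f$, count of scales, or interpolation
theorem is needed.

Several ingredients are borrowed. Seeking $L^2$ decay in the ratio of the kernel
scale to the stopping scale is the method of Fefferman \cite{F}, Chanillo and
Christ \cite{CC}, and Christ \cite{C}. The recursion over tripled intervals is of
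the kind used by Lerner \cite{Le} and by Conde-Alonso, Culiuc, Di Plinio and Ou
\cite{CCDO}. As in \cite{CCDO,KL1}, the factor $1/(r-1)$ arises from balancing
the $L^2$ decay against a bound that ignores oscillation. Lemma~\ref{l:osc} is a
variant of the $TT^\ast$ estimates of \cite{KL1}, and Lemma~\ref{l:ftc} is the
classical device behind Gallagher's proof of the large sieve \cite{G}. The main
contribution here is its use in the third step.

\section{Lemmas}\label{s:lemmas}

We need two facts from calculus, one for the oscillation and one for the
supremum.

\subsection{Notation}
Put $e(t)=e^{2\pi it}$ and $r'=r/(r-1)$. The constants implied by $\lesssim$
never depend on $d$ or $r$. Intervals $I,J,Q$ have the form $(a,b]$, and $3I$ is
the concentric interval of length $3|I|$. The \emph{dyadic subintervals} of $I$
are $I$ and the intervals obtained from it by repeated bisection. The uncentered
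Hardy--Littlewood maximal function is $M$. Set
\begin{equation*}
\psi(t)=\frac{e(t^d)}{t},\qquad \psi_R=\psi\mathbf 1_{(R,2R]},\quad R\geq1.
\end{equation*}
Thus $|\psi_R|\leq R^{-1}\mathbf 1_{(R,2R]}$ and
$\lVert\psi_R\rVert_2\leq R^{-1/2}$.

\subsection{An Oscillatory Estimate}
No relation between $R$ and $R'$ is assumed below. What matters is the sign
of $h$.

\begin{lemma}\label{l:osc}
For all $R,R'\geq1$ and $h>0$,
\begin{equation*}
\Bigl\lvert\int\psi_R(t)\,\overline{\psi_{R'}(t+h)}\;dt\Bigr\rvert
\leq \frac{\min\{1,h^{-2}\}}{R}.
\end{equation*}
\end{lemma}

\begin{proof}
For some $R\leq a\leq b$, the integral equals
\begin{equation*}
\int_a^b\frac{e(-\theta(t))}{t(t+h)}\;dt,\qquad \theta(t)=(t+h)^d-t^d .
\end{equation*}
Its modulus is at most $\int_R^\infty t^{-2}\,dt=1/R$. On $[1,\infty)$, the
derivative
\begin{equation*}
\theta'(t)=d(d-1)\int_0^h(t+u)^{d-2}\;du
\end{equation*}
is nondecreasing and at least $h$. So $m(t)=[t(t+h)\theta'(t)]^{-1}$ is positive
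and decreasing there, and $m(a)\leq R^{-1}h^{-2}$. Integration by parts bounds
the modulus of the integral by
\begin{equation*}
\frac1{2\pi}\Bigl(m(a)+m(b)+\int_a^b|m'|\Bigr)=\frac{m(a)}{\pi}
\leq\frac1{Rh^2}. \qedhere
\end{equation*}
\end{proof}

\subsection{A Maximal Inequality}

\begin{lemma}\label{l:ftc}
For every complex valued $v\in L^1(\mathbb R)$,
\begin{equation*}
\sup_{u\in\mathbb R}\Bigl\lvert\int_{-\infty}^u v(y)\;dy\Bigr\rvert^2
\leq 8\int|v(y)|\,\Bigl\lvert\int_y^\infty v(z)\;dz\Bigr\rvert\;dy .
\end{equation*}
\end{lemma}

\begin{proof}
The function $V(u)=\int_u^\infty v$ is absolutely continuous and vanishes at
$+\infty$, so $V(u)^2=2\int_u^\infty vV$. Hence $\sup|V|^2\leq2\int|v||V|$.
Finally, $\int_{-\infty}^uv=V(-\infty)-V(u)$ has modulus at most $2\sup|V|$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Split the kernel into the regions $|y|\leq1$, $y>1$ and $y<-1$. In the first,
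$|e(y^d)-1|\leq2\pi|y|$. Therefore
\begin{equation}\label{e:split}
H_{\ast,d}f\leq 2H_\ast f+2\pi\,\mathbf 1_{[-1,1]}\ast|f|+T_\ast f+T^-_\ast f,
\end{equation}
where
\begin{equation*}
T_\ast f(x)=\sup_{\epsilon\geq1}
\Bigl\lvert\int_{x-y>\epsilon}\psi(x-y)f(y)\;dy\Bigr\rvert,
\end{equation*}
and $T^-_\ast$ is defined in the same way with $x-y<-\epsilon$.

Theorem~\ref{t:H} handles the first term of \eqref{e:split}. The second also has
a $(1,1)$ sparse bound: the triples of the intervals $J_n=(n,n+1]$,
$n\in\mathbb Z$, form a sparse family, and
\begin{equation*}
\langle\mathbf 1_{[-1,1]}\ast|f|,|g|\rangle
\leq\sum_n\int_{J_n}|f|\int_{3J_n}|g|
\leq3\sum_n|3J_n|\langle f\rangle_{3J_n}\langle g\rangle_{3J_n}.
\end{equation*}
Reflection, together with complex conjugation when $d$ is odd, turns $T^-_\ast$
into $T_\ast$ and preserves sparse norms. As $r'\leq2/(r-1)$, it remains to show
that $\lVert T_\ast:(1,r)\rVert\lesssim r'$.

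The main lemma concerns the operator in which each point $y$ acts only beyond a
distance $\ell(y)$. For measurable $\ell:\mathbb R\to[1,\infty)$, set
\begin{equation*}
T_{\ast,\ell}f(x)=\sup_{\epsilon\geq1}
\Bigl\lvert\int_{x-y>\max\{\epsilon,\ell(y)\}}\psi(x-y)f(y)\;dy\Bigr\rvert .
\end{equation*}

\begin{lemma}\label{l:main}
Fix a constant $K\geq1$. Let $I$ be an interval, and let $f$ and $g\geq0$ be
bounded functions vanishing off $I$ and off $3I$, respectively. Suppose that
$\lVert f\rVert_1\leq K|I|$ and
\begin{equation}\label{e:K}
\int_{y-t}^{y+t}\bigl(|f|+g^r\bigr)\leq Kt
\qquad\text{for all } y\in I \text{ and } t\geq\ell(y).
\end{equation}
Then $\langle T_{\ast,\ell}f,g\rangle\lesssim r'|I|$, with a constant depending
only on $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Lemma~\ref{l:main}]
Fix bounded, compactly supported $f$ and $g$. We may take $g\geq0$. For an
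interval $I$, put
\begin{equation*}
B(I)=\langle T_\ast(f\mathbf 1_I),g\mathbf 1_{3I}\rangle .
\end{equation*}
We claim that there is a family $\mathcal E(I)$ of disjoint subintervals of $I$,
of total length at most $\frac15|I|$, such that
\begin{equation}\label{e:rec}
B(I)\leq Cr'|3I|\langle f\rangle_{3I}\langle g\rangle_{3I,r}
+\sum_{J\in\mathcal E(I)}B(J),
\end{equation}
with $C$ absolute.

If either average is zero, then $B(I)=0$ and we take $\mathcal E(I)=\emptyset$.
Otherwise, by homogeneity, assume that both equal $1$. Then
$F=(|f|+g^r)\mathbf 1_{3I}$ has integral $6|I|$. Let $\mathcal E(I)$ consist of
the maximal dyadic subintervals $J$ of $I$ with $\langle F\rangle_{3J}>A$. They
are disjoint and lie in $\{MF>A\}$, so their total length is at most
$\frac15|I|$ for a large absolute constant $A\geq1$. Define
\begin{equation*}
\ell(y)=\max\{1,\ \sup(3J)-y\},\qquad y\in J\in\mathcal E(I),
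\end{equation*}
and $\ell(y)=1$ for all other $y$. Note that $\ell\geq|J|$ on $J$. If
$y\in J\in\mathcal E(I)$ and $x-y>1$, then exactly one of the conditions
$x-y>\ell(y)$ and $x\in3J$ holds. Consequently,
\begin{equation*}
T_\ast(f\mathbf 1_I)\leq T_{\ast,\ell}(f\mathbf 1_I)
+\sum_{J\in\mathcal E(I)}\mathbf 1_{3J}\,T_\ast(f\mathbf 1_J).
\end{equation*}

So \eqref{e:rec} follows once we check that Lemma~\ref{l:main} applies to
$f\mathbf 1_I$ and $g\mathbf 1_{3I}$, with $K=6A$. Clearly
$\lVert f\mathbf 1_I\rVert_1\leq3|I|$. Let $y\in I$ and $t\geq\ell(y)$. If
$t\geq|I|$, then \eqref{e:K} holds because $\int F\leq6t$. If $t<|I|$, take the
dyadic subinterval $Q\ni y$ with $t<|Q|\leq2t$. It lies in no
$J\in\mathcal E(I)$, since that would give $|Q|\leq|J|\leq\ell(y)\leq t$. Hence
$\langle F\rangle_{3Q}\leq A$, and
\begin{equation*}
\int_{y-t}^{y+t}F\leq\int_{3Q}F\leq6At .
\end{equation*}
The claim is proved.

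Choose $I_0$ containing the supports of $f$ and $g$, so that
$\langle T_\ast f,g\rangle=B(I_0)$, and iterate \eqref{e:rec} from $I_0$. The
intervals of generation $n$ have length at most $5^{-n}|I_0|$. Also $B(J)=0$ when
$|J|\leq\frac12$, since then $x-y\leq1$ for $x\in3J$ and $y\in J$. After finitely
many generations we therefore have
\begin{equation*}
\langle T_\ast f,g\rangle\leq
Cr'\sum_{I}|3I|\langle f\rangle_{3I}\langle g\rangle_{3I,r},
\end{equation*}
summed over the intervals $I$ to which \eqref{e:rec} was applied. The sets
$I\setminus\bigcup_{J\in\mathcal E(I)}J$ are pairwise disjoint and have measure
at least $\frac45|I|>\frac14|3I|$. Thus the intervals $3I$ form a sparse family.
\end{proof}

\section{Proof of Lemma~\ref{l:main}}

Implied constants in this section depend only on $K$. For an integer $s\geq0$,
write
\begin{equation*}
R(y)=2^s\ell(y),\qquad \phi_y(x)=\psi_{R(y)}(x-y),\qquad W_y=(y,\,y+2R(y)],
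\end{equation*}
leaving the dependence on $s$ implicit. The function $\phi_y$ vanishes off
$W_y$, and \eqref{e:K} gives
\begin{equation}\label{e:W}
\int_{W_y}\bigl(|f|+g^r\bigr)\leq2KR(y),\qquad y\in I.
\end{equation}
Define
\begin{equation*}
U_sf(x)=\int\phi_y(x)f(y)\;dy,\qquad
U_{\ast,s}f(x)=\sup_{u\in\mathbb R}
\Bigl\lvert\int_{-\infty}^u\phi_y(x)f(y)\;dy\Bigr\rvert .
\end{equation*}
The intervals $(2^s\ell(y),2^{s+1}\ell(y)]$ partition $(\ell(y),\infty)$, and the
condition $x-y>\epsilon$ reads $y<u$ with $u=x-\epsilon$. Hence
\begin{equation}\label{e:sum}
T_{\ast,\ell}f\leq\sum_{s=0}^\infty U_{\ast,s}f .
\end{equation}

We first estimate $U_s$, with no supremum, on an arbitrary piece of $f$.

\begin{proposition}\label{p:L2}
For every interval $W$,
\begin{equation*}
\lVert U_s(f\mathbf 1_W)\rVert_2^2\lesssim2^{-s}\int_W|f| .
\end{equation*}
\end{proposition}

\begin{proof}
Expand the square, use symmetry to restrict to $z<y$, and apply
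Lemma~\ref{l:osc} with $h=y-z$:
\begin{align*}
\lVert U_s(f\mathbf 1_W)\rVert_2^2
&\leq2\int_W|f(y)|\int_{z<y}|f(z)|\,
\Bigl\lvert\int\phi_y\overline{\phi_z}\;dx\Bigr\rvert\;dz\,dy\\
&\leq2\int_W\frac{|f(y)|}{2^s\ell(y)}\int|f(z)|\min\{1,|y-z|^{-2}\}\;dz\,dy .
\end{align*}
For $y\in I$ and $t\geq1$, condition \eqref{e:K} at radius $t\ell(y)$ shows that
$\int_{y-t}^{y+t}|f|\leq Kt\ell(y)$. By Fubini's theorem,
\begin{equation*}
\int|f(z)|\min\{1,|y-z|^{-2}\}\;dz
=\int_1^\infty\frac2{t^3}\int_{y-t}^{y+t}|f(z)|\;dz\,dt\leq2K\ell(y).
\end{equation*}
The factors $\ell(y)$ cancel, and the proposition follows.
\end{proof}

Inserting the supremum costs only half of the decay.

\begin{proposition}\label{p:max}
We have $\lVert U_{\ast,s}f\rVert_2^2\lesssim2^{-s/2}|I|$.
\end{proposition}

\begin{proof}
For fixed $x$, Lemma~\ref{l:ftc} with $v(y)=\phi_y(x)f(y)$ gives
\begin{equation*}
\bigl(U_{\ast,s}f(x)\bigr)^2\leq8\int|f(y)|\,|\phi_y(x)|\,
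\Bigl\lvert\int_y^\infty\phi_z(x)f(z)\;dz\Bigr\rvert\;dy .
\end{equation*}
If $z>y$ and $\phi_y(x)\phi_z(x)\neq0$, then $y<z<x\leq y+2R(y)$, so $z\in W_y$.
We may therefore replace the inner integral by $U_s(f\mathbf 1_{W_y})(x)$.
Integrate in $x$, and use Cauchy--Schwarz, Proposition~\ref{p:L2} and
\eqref{e:W}:
\begin{align*}
\lVert U_{\ast,s}f\rVert_2^2
&\leq8\int_I|f(y)|\,\lVert\phi_y\rVert_2\,
\lVert U_s(f\mathbf 1_{W_y})\rVert_2\;dy\\
&\lesssim\int_I|f(y)|\,R(y)^{-1/2}\bigl(2^{-s}R(y)\bigr)^{1/2}\;dy
\lesssim2^{-s/2}|I| . \qedhere
\end{align*}
\end{proof}

It remains to bring in $g$. Proposition~\ref{p:max} and Cauchy--Schwarz give
\begin{equation*}
\int_{3I}U_{\ast,s}f\;dx\lesssim2^{-s/4}|I| .
\end{equation*}
Ignoring the oscillation, we get from $|\phi_y|\leq R(y)^{-1}\mathbf 1_{W_y}$ and
\eqref{e:W} that
\begin{equation*}
\int g^r\,U_{\ast,s}f\;dx
\leq\int_I\frac{|f(y)|}{R(y)}\int_{W_y}g^r\;dx\,dy\lesssim|I| .
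\end{equation*}
Since $g$ vanishes off $3I$, H\"older's inequality for the measure
$U_{\ast,s}f\,dx$ yields
\begin{equation*}
\langle U_{\ast,s}f,g\rangle
\leq\Bigl(\int_{3I}U_{\ast,s}f\;dx\Bigr)^{1/r'}
\Bigl(\int g^r\,U_{\ast,s}f\;dx\Bigr)^{1/r}
\lesssim2^{-s/(4r')}|I| .
\end{equation*}
Finally, $\sum_{s\geq0}2^{-s/(4r')}\lesssim r'$. In view of \eqref{e:sum}, this
proves Lemma~\ref{l:main}, and with it Theorem~\ref{t:main}. \qed

\end{document}
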